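\documentclass[12pt]{article}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\algQ}{\overline{\mathbb{Q}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title{On the complexity of descent for Belyi pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Belyi pair of degree $d$ is determined by two permutations of $d$ letters. We prove that it is coNP-hard to decide from these permutations whether the pair is defined over its field of moduli. Moreover, for some absolute $\varepsilon>0$ it is NP-hard to distinguish the pairs which descend to the field of moduli from those which need an extension of degree at least $d^{\varepsilon}$. The same construction shows that it is NP-hard to decide whether the Galois orbit of a dessin contains a mirror-symmetric dessin, and \#P-hard to count such dessins.
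\end{abstract}

\section{Introduction}

A \textit{Belyi pair} $(X,f)$ consists of a curve $X$ over $\algQ$ and a cover $f:X\to\bbP^1$ branched only over $0,1,\infty$. Every curve over $\algQ$ occurs in such a pair \cite{B79}. A pair of degree $d$ is determined by its \textit{dessin}, which we identify with the two monodromy permutations $\sigma_0,\sigma_1\in S_d$ up to simultaneous conjugation. All arithmetic properties of $(X,f)$ are therefore properties of two permutations, and a basic aim of the theory is to express them in combinatorial terms.

One such property is descent to the field of moduli $M$. It is measured by the \textit{descent degree}
$$\delta(X,f)=\min\{[L:M] : L\text{ is a field of definition of }(X,f)\}.$$
There are useful combinatorial bounds for this number. It equals $1$ for regular pairs and for pairs without automorphisms \cite{DD97}, and it is at most $2$ in genus zero \cite{C94}. The canonical model of $X/\Aut(X,f)$ gives $\delta\le d$ in general \cite{DE99}. In the other direction, Molyakov \cite{Mo} proved that $\delta$ is unbounded already in genus one, and that descent can fail although it is possible over every completion. Bragg and Lieblich \cite{BL} realized arbitrary finite gerbes as obstructions to the descent of curves, and very special dessins are now known to realize all number fields as fields of moduli \cite{Bu,Gi}. These results describe what can happen. They leave open how to tell, from a given dessin, what does happen. We show that, unless $\mathrm{P}=\mathrm{NP}$, there is no efficient way to do so, even very roughly (Theorem \ref{th1} below).

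\begin{theorem*}
There exist a constant $\varepsilon>0$ and a polynomial-time algorithm which assigns to each finite graph the permutations $\sigma_0,\sigma_1\in S_d$ of a Belyi pair $(X,f)$ such that
\begin{enumerate}[label=(\roman*)]
\item if the graph is not $3$-colourable, then $(X,f)$ is defined over its field of moduli;
\item if the graph is $3$-colourable, then $\delta(X,f)\ge d^{\varepsilon}$.
\end{enumerate}
\end{theorem*}

Thus descent is coNP-hard. Unless $\mathrm{NP}=\mathrm{coNP}$, no system of sufficient conditions which can be verified in polynomial time, even with the help of a certificate, accounts for all pairs that descend. Since $\delta\le d$, the gap in the theorem is optimal up to the value of $\varepsilon$. Equations of Belyi pairs are known to be difficult to compute in practice \cite{SV}, one reason being that the field of moduli can be very large. Our lower bound concerns a question with a yes-or-no answer, so it is not caused by the size of the output. We know of no earlier lower bound for the descent problem.

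The proof rests on an exact formula. Let $n\ge 8$ be a power of $2$. To a complete directed graph $\Gamma$ on $n$ vertices with coloured edges we attach a Belyi pair of degree $n^{O(1)}$ for which
$$\delta=\text{the largest order of a semiregular automorphism of }\Gamma$$
(Proposition \ref{prop:delta}). Here a permutation is \textit{semiregular} if all its cycles have the same length. The vertices of $\Gamma$ are identified with the roots of a trinomial with Galois group $S_n$. Ordered pairs of roots are points of a \emph{rational} curve, so $\Gamma$ can be recorded in the divisor of a function on this curve. This gives a field of moduli which is the fixed field of $\Aut\Gamma$. A Heisenberg cover then supplies an obstruction in the Brauer group, ramified at two primes whose decomposition groups are generated by $n$-cycles. The field of moduli has in general exponentially many places over these primes, and together they test every semiregular permutation against $\Gamma$.

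The Galois action itself is usually studied through combinatorial invariants of dessins; see \cite{Sep} for recent work. The one element of $\Gal(\algQ/\bbQ)$ with an evident action is complex conjugation, which replaces $(\sigma_0,\sigma_1)$ by the \textit{mirror image} $(\sigma_0^{-1},\sigma_1^{-1})$. A dessin isomorphic to its mirror image is called \textit{mirror-symmetric}. This is easy to test for a given dessin, but not for its Galois orbit (Theorem \ref{th2} below).

\begin{theorem*}
It is NP-hard to decide whether a given dessin has a mirror-symmetric Galois conjugate, or equivalently whether its field of moduli has a real place. Counting such conjugates is \#P-hard.
\end{theorem*}

Several ingredients are borrowed. The description of descent by a group extension is standard; we follow \cite[Section 2.3]{Mo}, where large descent degrees are also obtained from Brauer classes of large index. The equations of the Heisenberg cover are those of Sharifi \cite{Sh}. Rational branch points are removed by the function from Belyi's second proof \cite{B02}. The Galois theory of trinomials is classical, cf.\ \cite[Section 4.4]{SeT}. That fixed-point-free automorphisms are hard to detect was discovered by Lubiw \cite{Lu}, and Lemma \ref{lem:graph} is a version of this phenomenon with a gap; see also \cite{CW}. The genus of our pairs grows with the input, and we prove nothing about the complexity of descent in a fixed genus.

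\section{Preliminaries}

\subsection{Descent and function fields}

\textbf{Notation.} We fix $\algQ\subset\mathbb{C}$ and write $G_L=\Gal(\algQ/L)$. Curves are smooth, proper and connected. All implied constants are absolute.

For a Belyi pair $(X,f)$ let $G_f$ be the profinite group of all automorphisms of the field $\algQ(X)$ which fix $f$. They need not fix the constants. The image of $G_f$ in $G_\bbQ$ is the stabilizer of the isomorphism class of $(X,f)$, and its fixed field $M$ is the \textit{field of moduli}. So there is an exact sequence
\begin{equation}\label{eq:seq}
1\longrightarrow\Aut(X,f)\longrightarrow G_f\longrightarrow G_M\longrightarrow 1.
\end{equation}
Weil's descent theorem takes the following form, see \cite{We} and \cite[Proposition 5]{Mo}.

\begin{fact}\label{fact}
A number field $L$ is a field of definition of $(X,f)$ iff $L\supset M$ and \eqref{eq:seq} has a continuous homomorphic section over $G_L$.
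\end{fact}

An automorphism $g$ of $\algQ(X)$ permutes the points of $X$, viewed as places. If $g$ restricts to $\sigma\in G_\bbQ$, then for every function $h\neq0$ and every point $Q$ we have
\begin{equation}\label{eq:values}
\ord_{gQ}(gh)=\ord_Q(h),\qquad (gh)(gQ)=\sigma\bigl(h(Q)\bigr).
\end{equation}

\subsection{Marking a Belyi pair by a divisor}

The next lemma cuts the group of a Belyi pair down to the stabilizer of a principal divisor, at a polynomial cost in the degree.

\begin{lemma}\label{lem:mark}
Let $(W,\pi)$ be a Belyi pair of degree $e$. Let $\varphi\in\algQ(W)$ be a nonconstant function whose zeros and poles lie in $\pi^{-1}\{0,1,\infty\}$. Let $B$ be the largest order of a pole of $\varphi$, and let $S\subset G_\pi$ be the stabilizer of $\dv\varphi$. Assume that all zeros of $\varphi$ have order less than $B$, and that $S$ fixes $\varphi$. Choose a prime $\ell>\max(e,2B^2)$ and put
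$$\algQ(X)=\algQ(W)(\psi),\qquad \psi^\ell=\varphi .$$
Let $f$ be $\pi$ regarded as a function on $X$. Then $(X,f)$ is a Belyi pair of degree $e\ell$, and $G_f\cong\mu_\ell\rtimes S$ compatibly with the maps to $G_\bbQ$.

In particular, the field of moduli $M$ of $(X,f)$ is the fixed field of the image of $S$ in $G_\bbQ$, and a number field $L\supset M$ is a field of definition iff $S\to G_M$ has a continuous section over $G_L$.
\end{lemma}

\begin{proof}
As $\ell\nmid B$, the function $\varphi$ is not an $\ell$-th power. So $X\to W$ is cyclic of degree $\ell$ and is branched only at the zeros and poles of $\varphi$. This gives the first claim.

The order of $\Aut(X,f)$ divides $e\ell$, and $e<\ell$. By Sylow's theorem $\mu_\ell=\Aut(X/W)$ is its only subgroup of order $\ell$. Hence $\mu_\ell$ is normal in $G_f$, and restriction to $\algQ(W)$ defines a homomorphism $G_f\to G_\pi$ with kernel $\mu_\ell$.

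Let $g$ lie in the image. By Kummer theory
\begin{equation}\label{eq:kummer}
\dv(g\varphi)\equiv j\dv\varphi \pmod \ell
\end{equation}
for some $j$ prime to $\ell$. The functions $\varphi$ and $g\varphi$ have the same set $O$ of nonzero orders, and $-B\in O\subset[-B,B-1]$. So there is a permutation $a\mapsto a'$ of $O$ with $a'\equiv ja \pmod\ell$. For $a,b\in O$ the integer $a'b-ab'$ is divisible by $\ell$ and has absolute value at most $2B^2$, so it vanishes. Thus our permutation is multiplication by a rational number, which must be $\pm1$. It is not $-1$ because $B\notin O$. Hence $j\equiv1\pmod\ell$, and since $\ell>2B$, congruence \eqref{eq:kummer} gives $\dv(g\varphi)=\dv\varphi$. Therefore $g\in S$.

Conversely, each $g\in S$ has a unique extension to $\algQ(X)$ fixing $\psi$. These extensions form a continuous section of $G_f\to S$. The last assertion now follows from Fact \ref{fact}.
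\end{proof}

\subsection{The obstruction}\label{sec:obs}

From now on $n\ge8$ is a power of $2$, $\zeta=e^{2\pi i/n}$ and $K=\bbQ(\zeta)$. Let $U$ be the group of upper unitriangular $3\times3$ matrices over $\bbZ/n$. It has order $n^3$ and the presentation
\begin{equation}\label{eq:pres}
U=\langle a,b\mid a^n=b^n=1,\ [a,b]\text{ is central}\rangle,\qquad a=1+E_{12},\quad b=1+E_{23}.
\end{equation}
Consider the cover $Y$ of the $u$-line given by
$$x^n=u,\qquad y^n=1-u,\qquad z^n=R(x):=\prod_{j=1}^{n-1}(1-\zeta^jx)^j .$$

\begin{lemma}\label{lem:heis}
The cover $Y$ is geometrically connected of degree $n^3$. It is branched only over $0,1,\infty$, with index $n$ over $0$ and $1$. The extension $K(x,y,z)/K(u)$ is Galois with group $U$, and $h\in U$ acts by $x\mapsto\zeta^{h_{12}}x$, $y\mapsto\zeta^{h_{23}}y$.
\end{lemma}

\begin{proof}
The functions $1-x^n$ and $R(x)$ have orders $(1,0)$ at $x=1$ and $(1,1)$ at $x=\zeta^{-1}$. So they generate a group $(\bbZ/n)^2$ modulo $n$-th powers in $\algQ(x)^*$. The statements on degree and ramification follow from Kummer theory. Since $R(\zeta x)=R(x)(1-x)^n/(1-x^n)$, there are automorphisms
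$$a:(x,y,z)\mapsto\Bigl(\zeta x,\,y,\,\frac{z(1-x)}{y}\Bigr),\qquad b:(x,y,z)\mapsto(x,\zeta y,z).$$
Both have order $n$. Their commutator fixes $x,y$ and multiplies $z$ by $\zeta$, so it commutes with $a$ and $b$. Hence they generate a group of order $n^3$ with the presentation \eqref{eq:pres}.
\end{proof}

For a prime $p$ let $\chi_p:G_K\to\bbZ/n$ be the Kummer character, defined by $\sigma(p^{1/n})=\zeta^{\chi_p(\sigma)}p^{1/n}$.

\begin{lemma}\label{lem:brauer}
Let $p,q$ be distinct primes congruent to $1$ modulo $n$, with $q$ a quadratic non-residue modulo $p$. Let $\alpha=(p,q)_n\in\Br(K)[n]$ be the class of the symbol algebra.
\begin{enumerate}[label=(\roman*)]
\item A number field $L\supset K$ splits $\alpha$ iff there is a continuous homomorphism $\rho:G_L\to U$ with $\rho_{12}=\chi_p$ and $\rho_{23}=\chi_q$.
\item The class $\alpha$ has order $n$ at each place over $p$, and is trivial at each place not dividing $pq$.
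\end{enumerate}
\end{lemma}

\begin{proof}
We use the properties of symbols from \cite[Chapter XIV]{SeL}.

\textit{(i)} A map $\rho$ with the given entries is a homomorphism iff
$$\rho_{13}(\sigma\tau)=\rho_{13}(\sigma)+\rho_{13}(\tau)+\chi_p(\sigma)\chi_q(\tau).$$
So $\rho$ exists iff $\chi_p\cup\chi_q$ vanishes in $H^2(G_L,\bbZ/n)\cong\Br(L)[n]$. Up to sign this cup product is $\alpha_L$.

\textit{(ii)} At a place over $p$ the completion is $\bbQ_p$, and the tame symbol is $q^{\pm(p-1)/n}$ modulo $p$. It has order $n$ because its power with exponent $n/2$ is $-1$. The field $K$ has no real places, and $\alpha$ is trivial at the finite places not dividing $2pq$. At the place over $2$, the Hilbert symbol of two elements of $\bbQ_2^*$ is fixed by $\Gal(\bbQ_2(\zeta)/\bbQ_2)$, so it equals $\pm1$. As $p\equiv1\pmod 8$ is a square in $\bbQ_2$, the symbol of $p$ and $q$ is trivial.
\end{proof}

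\section{Trinomial covers}

Put
$$P(w)=nw^{n-1}-(n-1)w^n,\qquad P'(w)=n(n-1)w^{n-2}(1-w).$$
This is a Belyi polynomial. Its monodromy over $0$, $1$, $\infty$ is an $(n-1)$-cycle, a transposition and an $n$-cycle respectively, so its monodromy group is $S_n$. We first choose a fibre of $P$ with prescribed local behaviour.

\begin{definition}
A triple $(p,q,r)$ is \textit{admissible} if $p,q$ are as in Lemma \ref{lem:brauer}, and $r>1$ is a rational number such that
$$\ord_p r=\ord_q r=-1,\qquad \ord_{p_0}r=1,\qquad \ord_{p_1}(r-1)=1$$
for some primes $p_0,p_1$ not dividing $n(n-1)$.
\end{definition}

\begin{lemma}\label{lem:small}
An admissible triple in which $p$, $q$ and the numerator and denominator of $r$ are at most $n^{O(1)}$ can be found in time $n^{O(1)}$.
\end{lemma}

\begin{proof}
By Linnik's theorem \cite{Li}, every invertible residue class modulo $N\ge2$ contains a prime at most $N^{O(1)}$. Apply it modulo $n$ to find $p$, and then modulo $np$ to find $q$. Take $p_0\ne p_1$ different from $p,q$ among the first four primes greater than $n$. Let $k>pq$ be the least integer with
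$$k\equiv1\pmod{pq},\qquad k\equiv p_0\pmod{p_0^2},\qquad k\equiv pq+p_1\pmod{p_1^2},$$
and put $r=k/(pq)$. All these numbers can be found by exhaustive search.
\end{proof}

Fix an admissible triple. Let $\theta_1,\dots,\theta_n$ be the roots of $P(w)=r$, numbered in any way, and let $\Omega=\bbQ(\theta_1,\dots,\theta_n)$.

\begin{proposition}\label{prop:field}
We have $\Gal(K\Omega/K)=\Gal(\Omega/\bbQ)=S_n$. In $\Gal(K\Omega/K)$, the decomposition group of each place over $p$ or $q$ is generated by an $n$-cycle. Complex conjugation fixes none of the $\theta_i$.
\end{proposition}

\begin{proof}
The numbers $1/\theta_i$ are the roots of $w^n-(n/r)w+(n-1)/r$, which is an Eisenstein polynomial at $p$. So each root generates a totally ramified extension of $\bbQ_p$ of degree $n$. This extension is cyclic because $n\mid p-1$. Hence the decomposition and inertia groups over $p$ coincide and are generated by an $n$-cycle. They do not change on passing to $K$, where $p$ splits completely. The same holds for $q$.

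Over the maximal unramified extension of $\bbQ_{p_0}$, the Newton polygon shows that $P-r$ is the product of a linear factor and an irreducible factor of degree $n-1$. So an inertia group over $p_0$ fixes one root and is transitive on the others.

Modulo $p_1$ the polynomial $P-r$ has the double root $1$ and $n-2$ simple roots. Its discriminant is $r^{n-2}(r-1)$ times a unit of $\bbZ[1/(n(n-1))]$, so it has odd valuation at $p_1$. Thus an inertia group over $p_1$ is generated by a transposition.

The primes $p,p_0,p_1$ are odd, so they are unramified in $K$ and all these inertia groups lie in $\Gal(K\Omega/K)$. This group is therefore doubly transitive and contains a transposition, so it is $S_n$. Finally, the maximum of $P$ on $\bbR$ is $P(1)=1<r$, so no $\theta_i$ is real.
\end{proof}

Next we parametrize ordered pairs of roots. We have
\begin{equation}\label{eq:pairs}
P(w)-P(tw)=w^{n-1}\bigl(n(1-t^{n-1})-(n-1)w(1-t^n)\bigr).
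\end{equation}
Accordingly, put
$$w(t)=\frac{n}{n-1}\cdot\frac{1-t^{n-1}}{1-t^n},\qquad T(t)=P(w(t)).$$
The function $T\in\bbQ(t)$ has degree $n(n-1)$, and $T(0)=T(\infty)=0$. Suppose that $w$ and $tw$ are distinct roots of $P-u$, where $u\ne0,1,\infty$. Then \eqref{eq:pairs} shows that $t^n\neq 1$ and $w=w(t)$. So the ratio $t$ determines the ordered pair of roots, and $T^{-1}(u)$ consists of these $n(n-1)$ distinct ratios. In particular, $T$ is a Belyi function, and its monodromy is the action of the monodromy of $P$ on ordered pairs.

Let $W$ be the normalized fibre product of $T$ and $Y$ over the $u$-line.

\begin{proposition}\label{prop:W}
The curve $W$ is connected, $\algQ(W)=\algQ(t,x,y,z)$, and $u:W\to\bbP^1$ is a Belyi function of degree $n^4(n-1)$. For each number field $L\supset K$ we have
$$\Gal\bigl(\algQ(W)/L(t)\bigr)=U\times G_L,$$
where $G_L$ fixes $t,x,y,z$. Any automorphism of $\algQ(W)$ or of $\algQ(t)$ which fixes $u$ sends $t$ to $t$ or to $1/t$.
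\end{proposition}

\begin{proof}
Since $U$ is a $2$-group, the Galois group of $P-u$ over $\algQ(Y)$ is a normal subgroup of $S_n$ of $2$-power index. So it contains $A_n$ and is transitive on ordered pairs. This gives connectedness and the degree, and the formula for the Galois group follows from Lemma \ref{lem:heis}. The pointwise stabilizer of two letters in $A_n$ fixes no third letter. Hence $w(t)$ and $tw(t)$ are the only roots of $P-u$ in $\algQ(W)$, and an automorphism fixing $u$ either fixes or interchanges them.
\end{proof}

We shall mark points of $W$ lying over
$$\Sigma=\{0,\,1,\,r,\,p,\,1-q,\,\infty\}\subset\bbP^1(\bbQ).$$
Let $u_1,\dots,u_5$ be the finite points of $\Sigma$. Let $N$ be the least positive integer for which all the numbers $e_i=N/\prod_{j\ne i}(u_i-u_j)$ are integers. Following \cite{B02}, put
$$\gamma(u)=\prod_{i=1}^5(u-u_i)^{e_i}.$$
Partial fractions give $\gamma'/\gamma=N/\prod_i(u-u_i)$ and $\sum e_i=0$. So $\gamma\in\bbQ(u)$ is a Belyi function with $\gamma(\Sigma)\subset\{0,1,\infty\}$. Consequently $\pi=\gamma(u)$ is a Belyi function on $W$. For the triple of Lemma \ref{lem:small}, the degree of $\gamma$ and the bit size of its coefficients are $n^{O(1)}$.

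\section{The main construction}

\subsection{The Belyi pair of a pattern}

\begin{definition}
Put $\kappa=n^2$. A \textit{pattern} on $n$ points is a function $\Gamma$ from the set of ordered pairs of distinct elements of $\{1,\dots,n\}$ to $\{1,\dots,\kappa\}$. Its stabilizer in $S_n$ is denoted by $\Aut\Gamma$. We write $s(\Gamma)$ for the largest order of a semiregular element of $\Aut\Gamma$.
\end{definition}

Fix a pattern $\Gamma$ and put $H=\Aut\Gamma$. Define functions on $W$ by
$$\Phi(t)=\prod_{i\ne j}\Bigl(t-\frac{\theta_j}{\theta_i}\Bigr)^{\Gamma(i,j)},\qquad \xi=\frac{x}{p^{1/n}},\qquad\eta=\frac{y}{q^{1/n}},$$
\begin{equation}\label{eq:phi}
\varphi=\Phi(t)\cdot(\xi^n-1)^{\kappa+1}(\xi-1)(\xi-\zeta)^2\cdot(\eta^n-1)^{\kappa+4}(\eta-1).
\end{equation}
The map $u:W\to\bbP^1$ is unramified over $r$, $p$ and $1-q$. The zeros of $\varphi$ are exactly the points of these three fibres, and their orders are as follows.
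$$
\begin{array}{c|l}
\text{fibre} & \text{order of }\varphi\\ \hline
u=r & \Gamma(i,j)\text{ where }t=\theta_j/\theta_i\\
u=p & \kappa+2\text{ where }\xi=1,\quad \kappa+3\text{ where }\xi=\zeta,\quad \kappa+1\text{ elsewhere}\\
u=1-q & \kappa+5\text{ where }\eta=1,\quad \kappa+4\text{ elsewhere}
\end{array}
$$
The poles are the points with $t=\infty$, which lie over $u=0$, and the points over $u=\infty$. The latter have order at least $2\kappa+5$. So the largest pole order $B$ exceeds the order of every zero. Also $B\le\deg\varphi\le3(\kappa+5)n^5$.

\begin{lemma}\label{lem:stab}
Let $M=(K\Omega)^H$, where $H\subset\Gal(K\Omega/K)$. The stabilizer of $\dv\varphi$ in $G_\pi$ is
$$S=\{(h,\sigma)\in U\times G_M:\ h_{12}=\chi_p(\sigma),\ h_{23}=\chi_q(\sigma)\},$$
and it fixes $\varphi$.
\end{lemma}

\begin{proof}
The displayed group consists of the automorphisms of $\algQ(W)$ which fix $M$, $t$, $\xi$ and $\eta$. They fix $u$ and $\pi$. They also fix $\varphi$, because $\Phi\in M[t]$ and $\zeta\in M$.

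Conversely, let $g\in G_\pi$ preserve $\dv\varphi$, and let $\sigma$ be its restriction to $\algQ$. We use \eqref{eq:values} throughout. By the table, $g$ preserves each of the three fibres. Hence it preserves the divisor of $(u-r)/(u-p)$, and multiplies this function by a constant. On the third fibre the function has a single nonzero rational value, so the constant is $1$. Thus $gu=u$.

As $\xi^n=u/p$, the function $g\xi$ is a constant multiple of $\xi$. The points of order $\kappa+2$ are those where $\xi=1$, and $g$ permutes them. So $g\xi=\xi$. The points of order $\kappa+3$ then give $\sigma(\zeta)=\zeta$, and the points of order $\kappa+5$ give $g\eta=\eta$.

By Proposition \ref{prop:W} we have $gt=t^{\pm1}$. If $gt=1/t$, then $g$ carries the points with $t=\infty$, which are poles of $\varphi$, to points with $t=0$, which are not. So $gt=t$. It follows that $g$ carries a point with $t=\theta_j/\theta_i$ to a point with $t=\sigma(\theta_j)/\sigma(\theta_i)$. By the first row of the table, $\sigma$ permutes the roots by an element of $H$. Hence $\sigma\in G_M$.
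\end{proof}

All hypotheses of Lemma \ref{lem:mark} are now verified. Let $(X_\Gamma,f_\Gamma)$ be the resulting Belyi pair, where $\ell$ is the least prime greater than both $\deg\pi$ and $18(\kappa+5)^2n^{10}$.

\begin{proposition}\label{prop:delta}
The field of moduli of $(X_\Gamma,f_\Gamma)$ is $M=(K\Omega)^H$. A number field $L\supset M$ is a field of definition iff it splits $\alpha=(p,q)_n$. Moreover,
$$\delta(X_\Gamma,f_\Gamma)=s(\Gamma).$$
\end{proposition}

\begin{proof}
The group $S$ maps onto $G_M$. A section of this map over $G_L$ is the same as a homomorphism $\rho$ as in Lemma \ref{lem:brauer}(i). So the first two claims follow from Lemma \ref{lem:mark}.

Therefore $\delta$ is the index of $\alpha_M$. Over a number field, the index of a Brauer class is the least common multiple of its local orders \cite[Section 18.6]{Pi}. Here the local orders are powers of $2$, so $\delta$ is the largest of them. By Lemma \ref{lem:brauer}(ii) only the places over $p$ and $q$ contribute.

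Let $\nu$ be a place of $K\Omega$ over $p$ or $q$, with decomposition group $C\subset S_n$. By Proposition \ref{prop:field},
$$[M_\nu:K_\nu]=[C:C\cap H]=\frac{n}{|C\cap H|}.$$
Restriction from $K_\nu$ to $M_\nu$ multiplies the local invariant by this degree. So the order of $\alpha$ over $M_\nu$ divides $|C\cap H|$, and it equals $|C\cap H|$ if $\nu$ lies over $p$. As $\nu$ runs through the places over $p$, the group $C$ runs through all subgroups of $S_n$ generated by an $n$-cycle. Hence $\delta=\max_C|C\cap H|$. A permutation is a power of an $n$-cycle iff it is semiregular, so this maximum is $s(\Gamma)$.
\end{proof}

\subsection{Computing the permutations}

The equations of $X_\Gamma$ involve a field of degree at least $n!$. Its dessin can be found without using this field.

\begin{proposition}\label{prop:algo}
Take the triple of Lemma \ref{lem:small}. Then $\deg f_\Gamma\le n^{O(1)}$. For a suitable numbering of the roots $\theta_i$, the permutations of $(X_\Gamma,f_\Gamma)$ can be computed from $\Gamma$ in time $n^{O(1)}$.
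\end{proposition}

\begin{proof}
The degree is $\ell n^4(n-1)\deg\gamma$, which is $n^{O(1)}$ by Bertrand's postulate.

Choose a base point in the upper half of the $u$-sphere. For $c\in\Sigma$ let $\lambda_c$ be the loop which approaches $c$ through the upper half-plane, encircles it once anticlockwise, and returns the same way. These six loops generate $\pi_1(\bbP^1(\mathbb{C})\setminus\Sigma)$, with the single relation that their product in cyclic order is trivial. We describe a cover by the action of the $\lambda_c$ on its sheets. The points over $c$ correspond to the cycles of $\lambda_c$.

\textit{Step 1: the cover $W$.} The loops around $r$, $p$ and $1-q$ act trivially on all covers in this step. For $P$ we may take
$$\lambda_0=(1\,2\,\dots\,n-1),\qquad\lambda_1=(1\;n),$$
since a transitive pair with these cycle types is unique up to conjugation. This numbers the points over $r$, that is, the roots $\theta_i$. The sheets of the $t$-line are the ordered pairs $(i,j)$. The point $t=\infty$ is the cycle of $\lambda_0$ formed by the pairs $(i,n)$.

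Label the sheets of the $x$-line by $k\in\bbZ/n$ so that $\xi=\zeta^k$ over $u=p$. Then $\lambda_0$ adds $1$ and $\lambda_1$ acts trivially. Label the sheets of the $y$-line in the same way, using $\eta$ over $u=1-q$. There the roles of $\lambda_0$ and $\lambda_1$ are interchanged.

By Lemma \ref{lem:heis}, the cover $Y$ is regular with group $U$, and $\lambda_0,\lambda_1$ give generators of order $n$. In view of \eqref{eq:pres}, its sheets can be identified with $U$ so that $\lambda_0,\lambda_1$ act as multiplication by $a,b$. We take for the identity a sheet lying over the sheet $0$ of both the $x$-line and the $y$-line. The two projections are then $h\mapsto h_{12}$ and $h\mapsto h_{23}$. The sheets of $W$ are the triples $(i,j,h)$, with the product action.

\textit{Step 2: the cover $X_\Gamma$ of the $u$-sphere.} Formula \eqref{eq:phi} has the form $\varphi=\varphi_1(t)\varphi_2(x)\varphi_3(y)$, and we know the order of $\varphi_k$ at the point corresponding to each cycle. On the line where $\varphi_k$ is defined, choose a branch of $\varphi_k^{1/\ell}$ on each sheet $o$. Continuing it along $\lambda_c$ gives $\exp(2\pi i\,\omega_k(o,c)/\ell)$ times the branch chosen on the final sheet. The residues $\omega_k(o,c)\in\bbZ/\ell$ satisfy two sets of linear equations:
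\begin{enumerate}[label=(\alph*)]
\item their sum along each lift of the product relation is $0$;
\item their sum along each cycle of $\lambda_c$ is the order of $\varphi_k$ at the corresponding point.
\end{enumerate}
Any solution of (a) defines a $\bbZ/\ell$-torsor over the punctured line, and (b) prescribes its local monodromy. On a punctured sphere such a torsor is determined by its local monodromy. So every solution arises from some choice of branches, and we find one by Gaussian elimination.

The sheets of $X_\Gamma$ are now the pairs consisting of a sheet of $W$ and a residue modulo $\ell$. The loop $\lambda_c$ acts on the first entry as in Step 1. To the second entry it adds $\omega_1+\omega_2+\omega_3$, evaluated at the three projections of the sheet.

\textit{Step 3: composition with $\gamma$.} The set $\gamma^{-1}(\bbP^1(\bbR))$ divides the $u$-sphere into triangles with vertex set $\gamma^{-1}\{0,1,\infty\}\supset\Sigma$. Since $\gamma$ has real coefficients, each triangle lies in the upper or the lower half of the sphere. The vertices, edges and triangles are the connected components of semialgebraic sets defined by polynomials of degree and bit size $n^{O(1)}$ in a fixed number of variables. In a fixed number of variables, a cylindrical algebraic decomposition with its adjacencies can be computed in polynomial time \cite{SS}. This gives the triangulation, with the vertices labelled by their images under $\gamma$ and the points of $\Sigma$ marked.

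The surface $X_\Gamma$ is glued from copies of the two triangulated half-spheres along the six arcs of $\bbP^1(\bbR)\setminus\Sigma$. The gluing is given by the partial products of the permutations from Step 2. We obtain the triangulation of $X_\Gamma$ by $f_\Gamma^{-1}(\bbP^1(\bbR))$. The permutations $\sigma_0,\sigma_1$ are the rotations of the edges over $[0,1]$ about the vertices over $0$ and $1$.
\end{proof}

\subsection{Encoding colourings}

\begin{lemma}\label{lem:graph}
Let $(V,E)$ be a graph, and let $m\ge|V|+|E|+2$ be a power of $2$. In time $m^{O(1)}$ one can enlarge $V$ by isolated vertices and construct a pattern $\Gamma$ on $n=m^5$ points such that
\begin{enumerate}[label=(\roman*)]
\item $\Aut\Gamma$ has order $m^{2|V|}$, and its fixed-point-free involutions are in bijection with the proper $3$-colourings of the enlarged graph;
\item $s(\Gamma)=m$ if the graph is $3$-colourable, and $s(\Gamma)=1$ otherwise.
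\end{enumerate}
\end{lemma}

\begin{proof}
We have $|V|+(m^2+1)|E|\le(m^2+1)(m-2)\le m^3$. Add isolated vertices until the left side equals $m^3$, and orient the edges. Put $A=(\bbZ/m)^2$. Take a block $A_v=A$ for each vertex $v$, and two blocks $D_e=A\times A$ and $A_e=A$ for each edge $e$. The disjoint union of the blocks has $m^5$ points.

Let the value $\Gamma(i,j)$ record the following data:
\begin{itemize}
\item the block of $i$ and the block of $j$;
\item the difference $j-i$, if both points lie in the same block $A_v$;
\item if $i=(i_1,i_2)\in D_e$ with $e=(v,v')$, whether $j$ is one of the three points $i_1\in A_v$, $i_2\in A_{v'}$, $i_1-i_2\in A_e$.
\end{itemize}
Fewer than $n^2$ values occur, so after renumbering them we obtain a pattern.

An automorphism of $\Gamma$ preserves each block. On $A_v$ it is the translation by some $h_v\in A$. For $e=(v,v')$ the last item then forces it to be the translation by $(h_v,h_{v'})$ on $D_e$ and by $h_v-h_{v'}$ on $A_e$. Conversely, each family $(h_v)$ gives an automorphism in this way. So $\Aut\Gamma=A^V$.

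The element $(h_v)$ is semiregular of order $k$ iff all the $h_v$, and all the differences $h_v-h_{v'}$ along edges, have order $k$. For $k=2$ this says that $v\mapsto h_v$ is a proper colouring by the three elements of order $2$ in $A$. This proves (i).

If there is a proper colouring, write it with the colours $(1,0),(0,1),(1,1)\in A$. These elements and their differences have order $m$, which is the exponent of $A$. So $s(\Gamma)=m$. If there is none, then $s(\Gamma)=1$, because a nontrivial semiregular element of a $2$-group has a power which is a fixed-point-free involution.
\end{proof}

\begin{theorem}\label{th1}
There exist a constant $\varepsilon>0$ and a polynomial-time algorithm which assigns to each finite graph the permutations $\sigma_0,\sigma_1\in S_d$ of a Belyi pair $(X,f)$ such that
\begin{enumerate}[label=(\roman*)]
\item if the graph is not $3$-colourable, then $(X,f)$ is defined over its field of moduli;
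\item if the graph is $3$-colourable, then $\delta(X,f)\ge d^{\varepsilon}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:graph} with the least possible $m$, and compute the permutations of $(X_\Gamma,f_\Gamma)$ by Proposition \ref{prop:algo}. This takes time polynomial in the size of the graph, and $d\le n^{C_0}=m^{5C_0}$ for an absolute constant $C_0$. By Proposition \ref{prop:delta}, the descent degree is $1$ in the first case and $m$ in the second. So we may take $\varepsilon=1/(5C_0)$.
\end{proof}

Since $3$-colourability is NP-complete \cite{GJ}, we obtain the following.

\begin{corollary}
It is coNP-hard to decide whether a Belyi pair, given by its permutations, is defined over its field of moduli. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm computes, for every pair, a number between $\delta$ and $d^{\varepsilon/2}\delta$.
\end{corollary}

\textbf{A numerical example.} For $n=8$ the triple $(17,\,41,\,702/697)$ is admissible, with $p_0=13$ and $p_1=5$. Thus $\Omega$ is the splitting field of
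$$8w^7-7w^8=\frac{702}{697}.$$
A graph on eight vertices gives a pattern with value $2$ on edges and $1$ on non-edges. Proposition \ref{prop:delta} yields the following values.
$$
\begin{array}{c|cccc}
\text{graph} & \text{star} & \text{path} & \text{cube} & \text{octagon}\\ \hline
[M:\bbQ(\zeta)] & 8 & 20160 & 840 & 2520\\
\delta & 1 & 2 & 4 & 8
\end{array}
$$

\section{Mirror symmetry in a Galois orbit}

If we omit the Heisenberg cover, the construction works over $\bbQ$, and the real place takes over the role of $p$ and $q$.

\begin{proposition}\label{prop:real}
Given a pattern $\Gamma$ on $n$ points with automorphism group $H$, one can compute in time $n^{O(1)}$ a dessin with field of moduli $\Omega^H$. If $H$ contains exactly $I$ fixed-point-free involutions, then the number of mirror-symmetric dessins in its Galois orbit is
$$\frac{2^{n/2}\,(n/2)!}{|H|}\cdot I.$$
\end{proposition}

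\begin{proof}
Take the triple of Lemma \ref{lem:small}. On the $t$-line, with $u=T(t)$, consider the Belyi function $\pi_0=\gamma(u)$ and the function
$$\varphi_0=\Phi(t)\,(u-p)^{\kappa+1}(u-1+q)^{\kappa+2}.$$
Its zeros have order at most $\kappa+2$, and its poles over $u=\infty$ have larger order. The fibres over $r$, $p$ and $1-q$ are again distinguished by the orders of the zeros. Exactly as in Lemma \ref{lem:stab}, an element of $G_{\pi_0}$ preserving $\dv\varphi_0$ fixes $u$, then fixes $t$, and permutes the roots by an element of $H$. So the stabilizer of $\dv\varphi_0$ is $G_{\Omega^H}$, acting on the coefficients in $\algQ(t)$, and it fixes $\varphi_0$. Lemma \ref{lem:mark} gives a Belyi pair of degree $n^{O(1)}$ with field of moduli $\Omega^H$. Its permutations are computed as in Proposition \ref{prop:algo}, using only the $t$-line.

The Galois orbit of this pair is isomorphic to $S_n/H$ as a $G_\bbQ$-set. By Proposition \ref{prop:field}, complex conjugation acts through a fixed-point-free involution $\iota\in S_n$. It fixes the coset $gH$ iff $g^{-1}\iota g\in H$. All fixed-point-free involutions are conjugate in $S_n$, and the centralizer of $\iota$ has order $2^{n/2}(n/2)!$. So there are $2^{n/2}(n/2)!\,I$ such elements $g$, and each coset contains $|H|$ of them.
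\end{proof}

\begin{theorem}\label{th2}
It is NP-hard to decide whether a given dessin has a mirror-symmetric Galois conjugate, or equivalently whether its field of moduli has a real place. Counting such conjugates is \#P-hard.
\end{theorem}

\begin{proof}
The conjugates of a dessin correspond to the embeddings of its field of moduli into $\mathbb{C}$, and the mirror-symmetric ones correspond to the real embeddings. Apply Proposition \ref{prop:real} to the pattern of Lemma \ref{lem:graph}, with the least possible $m$. By part (i) of that lemma, the number of mirror-symmetric conjugates equals the number of proper $3$-colourings of the original graph, multiplied by a positive rational number computable in polynomial time. It is NP-hard to decide whether a proper $3$-colouring exists \cite{GJ}, and \#P-hard to count the proper $3$-colourings \cite{JVW}.
\end{proof}

\end{document}
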